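\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\Al}{\mathsf{A}}
\newcommand{\Mil}{\mathsf{M}}
\newcommand{\Nil}{\mathsf{N}}
\newcommand{\Ril}{\mathsf{R}}
\newcommand{\Cil}{\mathsf{C}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Ito}{\mathcal{I}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\Row}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Test}{\mathcal{T}}
\newcommand{\Pred}{\mathcal{P}}
\newcommand{\Integ}{\mathbb{I}}
\newcommand{\Rplus}{\mathbb{R}_+}
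\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ot}{\otimes}
\newcommand{\otol}{\,\overline{\otimes}\,}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newenvironment{alist}
{\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}\begin{enumerate}}
{\end{enumerate}}
\numberwithin{equation}{section}

\begin{document}

\title[Quasifree martingales in $L^p$]{Quasifree martingales in noncommutative $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81S25, 46L53; Secondary 46L52, 60G44}
\keywords{Quasifree state, martingale representation, standard subspace,
Haagerup $L^p$-space, Burkholder inequality}

\begin{abstract}
For every faithful quasifree Bose noise with a continuous filtration admitting conditional expectations, and every $1<p<\infty$, each $L^p$-martingale is shown to be the stochastic integral of a unique integrand. The integral is an isomorphism from a space of column and row square functions onto the centred Haagerup $L^p$-space. Its norm is $O(\sqrt p)$ and that of its inverse is $O(p^2/(p-1))$, uniformly in the state, the multiplicity and the initial algebra; both orders are optimal. For $p=2$ this removes the invertibility and domain assumptions from the theorem of Lindsay and Margetts, and the two conditions left on the filtration are shown to be necessary. The upper estimate rests on a Burkholder inequality with coefficient $\sqrt p$ for the conditioned square functions.
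\end{abstract}
\maketitle

\section*{Introduction}

This paper is about the representation of martingales as stochastic integrals when the noise is a Bose field in a quasifree state. Its starting point is Theorem 7.2 of Lindsay and Margetts (\cite{LM}). That theorem says that a square-integrable quasifree martingale has a unique integrand, and that the martingale is adjointable exactly when its initial value and its integrand are. It is proved for states given by an operator $\Sigma$ which acts locally in time, is boundedly invertible on bounded intervals, and meets a further domain condition. Our tools are the one-particle modular operator, which takes over the role of $\Sigma$, and inequalities for noncommutative martingales in discrete time.

We go beyond \cite{LM} in two directions. The first concerns the state. For an arbitrary filtration of an arbitrary faithful quasifree noise, we show that the representation property is equivalent to continuity of the filtration. Compatibility with adjoints is equivalent to the existence of conditional expectations (Theorem~\ref{L2 theorem}). This admits, for instance, thermal states of unbounded one-particle Hamiltonians, for which $\Sigma$ is not locally invertible. It also shows that, in the coordinates of \cite{LM}, invertibility is necessary and the domain condition is redundant (Corollary~\ref{comparison}).

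The second direction, which is the main one, concerns integrability. Under the same two conditions the representation holds in Haagerup's $L^p$-space for every $1<p<\infty$, and the It\^o isometry becomes
\[
 \frac{p-1}{Cp^2}\,\norm{z}_{\Integ_p}\le \norm{\Ito_p z}_p\le C\sqrt p\,\norm{z}_{\Integ_p}
\]
with an absolute constant $C$ (Theorem~\ref{main}). The norm of the integrand $z$ is built from a column square function and from a row square function weighted by the power $\frac12-\frac1p$ of the one-particle modular operator. The orders in $p$ are optimal at both ends of the range, and the equivalence fails for $p=1$ and $p=\infty$. We do not treat the representation of merely integrable martingales by a wider class of integrands.

The first representation theorem for non-Fock Bose noise is due to Hudson and Lindsay (\cite{HL}). A quasifree calculus for bounded covariances is developed in \cite{BGLZ}. In $L^p$, the model for our result is the theorem of Pisier and Xu (\cite{PX}) on the It\^o--Clifford integral of \cite{BSW}, where there is a trace and a single integrator. Hardy spaces for general continuous filtrations are studied in \cite{JP}, and stochastic integration in tracial algebras in \cite{JKN}. It\^o integrals in nontracial $L^p$-spaces are constructed for Grassmann noise in \cite{DFGG}. Weighted rows and columns are familiar from Khintchine inequalities for quasifree variables (\cite{Ju2}). We know of no earlier $L^p$-representation theorem for quasifree Bose noise.

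The Burkholder inequalities of Junge and Xu (\cite{JX1}), with the constants of Randrianantoanina (\cite{Ra1}), would give order $p$ in our upper estimate. The recent theorem of Jiao, Os\c{e}kowski, Wu and Zuo (\cite{JOWZ}) would give $p/\log p$. To reach $\sqrt p$ we adapt the localisation method of \cite{JOWZ} so that the square function and the jumps receive different coefficients. For independent summands such an inequality is due to Junge and Zeng (\cite{JZ}).

Section~\ref{s:states} describes the states and filtrations, and Section~\ref{s:L2} contains the square-integrable theory. Spaces of $L^p$-integrands are introduced in Section~\ref{s:integrands}, and elementary integrals in Section~\ref{s:elementary}. The main theorem and its optimality occupy Section~\ref{s:main}. The discrete-time inequalities are in an appendix.

\medskip\noindent
\emph{Notational conventions}.
Inner products are linear on the right. The symmetric Fock space over $\Kil$ is $\Gamma(\Kil)$, with vacuum $\Omega$, exponential vectors $\ve(f)$, and creation and annihilation operators $a^*(f)$, $a(f)$. Tensor products of closed operators are understood to be closed. The letter $C$ denotes an absolute constant and $C_p$ a constant depending only on $p$; both may change from line to line.

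\section{Quasifree states and filtrations}\label{s:states}

Fix a separable complex Hilbert space $\Kil$ and a \emph{standard subspace} $H$: a closed real subspace with $H+iH$ dense and $H\cap iH=\{0\}$. The closed operator $s\colon f+ig\mapsto f-ig$ ($f,g\in H$) has polar decomposition $j\delta^{1/2}$, where $j$ is a conjugation and $j\delta j=\delta^{-1}$. For $f\in H$ let $B(f)$ be the closure of $a^*(f)+a(f)$. Set $W(f)=e^{iB(f)}$ and $\Nil=\{W(f):f\in H\}''$. Then $\Omega$ is cyclic and separating for $\Nil$, with modular conjugation $\Gamma(j)$ and modular group $\Gamma(\delta^{iu})$ (\cite{Ara}, \cite{EO}).

This is the GNS picture of any mean zero quasifree state whose GNS space is separable and whose GNS vector is separating; we call such states \emph{faithful}. The real and imaginary parts of the inner product on $H$ are the covariance and the symplectic form. The latter is allowed to be degenerate.

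Fix also an initial von Neumann algebra $\Al$, acting on $\mathfrak h$ with cyclic and separating unit vector $\upsilon$, and put
\[
 \Mil=\Al\otol\Nil,\quad \HH=\mathfrak h\ot\Gamma(\Kil),\quad \xi=\upsilon\ot\Omega,\quad \varphi=\ip{\xi}{\cdot\,\xi}.
\]
The Tomita operator of $(\Mil,\xi)$ is $S=J\Delta^{1/2}$.

A \emph{filtration} is an increasing family $(H_t)_{t\ge0}$ of closed real subspaces of $H$ with $H_0=\{0\}$ and dense union. Let $e_t$ be the projection onto $\Kil_t:=\overline{H_t+iH_t}$, with $e_\infty=I$. Let $P_t$ be the projection onto $\HH_t:=\mathfrak h\ot\Gamma(\Kil_t)$. These are all that the definition of a martingale involves, so we may and do enlarge $H_t$ to $H\cap\Kil_t$. Put $\Mil_t=\Al\otol\{W(f):f\in H_t\}''$. Two conditions will be considered:
\begin{itemize}
\item[(C)] $t\mapsto e_t$ is strongly continuous;
\item[(E)] $e_tH\subset H$ for all $t$.
\end{itemize}
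Under (E), $e_t$ commutes with $s$, hence with $j$ and $\delta^{iu}$, and $H_t=e_tH$. The modular group then leaves $\Mil_t$ invariant. By \cite{Tak} there is a $\varphi$-preserving conditional expectation $E_t$ onto $\Mil_t$, and $E_t(a)\xi=P_ta\xi$. Conversely, if such expectations exist then $P_t$ commutes with $S$, which gives (E) (see Theorem~\ref{L2 theorem}(b)).

As in \cite{LM}, let $\mathcal O$ be the space of operators with domain $\Mil'\xi$ that commute with $\Mil'$. The map $X\mapsto X\xi$ is a bijection $\mathcal O\to\HH$. One calls $X$ \emph{adjointable} if $\Dom X^*\supset\Mil'\xi$. This happens exactly when $X\xi\in\Dom S$, and then $X^\dagger:=X^*|_{\Mil'\xi}$ satisfies $X^\dagger\xi=SX\xi$ (\cite{LM}, Section~1). Define $\mathbb E_t[X]\xi=P_tX\xi$. A \emph{martingale} is a family $(X_t)_{t\geq 0}$ in $\mathcal O$ with $\mathbb E_r[X_t]=X_r$ for $r\le t$; it is adjointable if each $X_t$ is.

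For a partition $\pi=\{0=t_0<\dots<t_n=\infty\}$ write $\partial_k=e_{t_k}-e_{t_{k-1}}$. Limits in $\pi$ are taken under refinement. Condition (C) gives
\begin{equation}\label{mesh}
 \lim_\pi\max_k\norm{\partial_kf}=0\qquad(f\in\Kil).
\end{equation}

\section{It\^o integral and square-integrable martingales}\label{s:L2}

For $z\in\Kil\ot\HH$ and $g\in\Kil$ define the \emph{slice} $z(g)\in\HH$ by $(f\ot\zeta)(g)=\ip gf\zeta$. Call $z$ \emph{adapted} if $z(g)\in\HH_t$ whenever $g\in\Kil_t$. Call $f\ot\zeta$ \emph{elementary} if $e_rf=0$ and $\zeta\in\HH_r$ for some $r$. Let $\Pred$ be the closed span of the elementary tensors, and for these set
\[
 \Ito(f\ot\zeta)=a^*(f)\zeta .
\]
Integration along a resolution of the identity in this manner goes back, on Wiener space, at least to \cite{UZ}. Part (c) below is a form of Theorem~3.4 of \cite{LM}.

\begin{lemma}\label{Ito}
The following hold.
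\begin{alist}
\item $\Ito$ extends to an isometry $\Pred\to\HH\ominus\HH_0$, and $P_t\Ito=\Ito(e_t\ot I)$.
\item Under \textup{(C)}, $\Ito$ is onto and $\Pred$ is the space of all adapted vectors.
\item Under \textup{(E)}, for $\beta\in\mathbb R$ and $z\in\Pred$, we have $\Ito z\in\Dom\Delta^\beta$ if and only if $z\in\Dom(\delta^\beta\ot\Delta^\beta)$, and then
$J\Delta^\beta\Ito z=\Ito(j\delta^\beta\ot J\Delta^\beta)z$.
\end{alist}
\end{lemma}

\begin{proof}
(a) For a suitable $\pi$, a finite sum of elementary tensors can be written $\sum z_k$ with $z_k\in\partial_k\Kil\ot\HH_{t_{k-1}}$. In the factorisation $\HH_{t_k}=\HH_{t_{k-1}}\ot\Gamma(\partial_k\Kil)$, the map $\Ito$ sends $f\ot\zeta$ to $\zeta\ot f$. So it carries these mutually orthogonal spaces isometrically into the mutually orthogonal spaces $\HH_{t_k}\ominus\HH_{t_{k-1}}$. Including $t$ in $\pi$ gives the stated identity.

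(b) For $u\in\mathfrak h$ and $g\in\Kil$,
\[
 u\ot(\ve(g)-\Omega)=\sum\nolimits_k u\ot\ve(e_{t_{k-1}}g)\ot(\ve(\partial_kg)-\Omega).
\]
Replacing the last factor by $\partial_kg$ gives a vector in $\Ran\Ito$. The squared error is at most
$\norm u^2e^{\norm g^2}\sum_k(e^{\norm{\partial_kg}^2}-1-\norm{\partial_kg}^2)$,
which tends to $0$ by \eqref{mesh}. Thus $\Ito$ is onto.

Elementary tensors are adapted. An adapted $z$ is fixed by the projection $\sum\partial_k\ot P_{t_k}$. The difference between this and $\sum\partial_k\ot P_{t_{k-1}}$ tends strongly to $0$ by \eqref{mesh}, and the latter projection has range in $\Pred$. Hence $z\in\Pred$.

(c) The operators $\delta^{iu}\ot\Delta^{iu}$ and $j\ot J$ permute the elementary tensors. On these, $\Ito$ intertwines them with $\Delta^{iu}$ and $J$ respectively. The spectral theorem gives the result.
\end{proof}

\begin{defn}
An \emph{integrand} is a family $F=(z^t)_{t\ge0}$ in $\Pred$ with $(e_r\ot I)z^t=z^r$ for $r\le t$. Its components $F^t(g)\in\mathcal O$ and its integral $\Lambda_t(F)\in\mathcal O$ are given by $F^t(g)\xi=z^t(g)$ and $\Lambda_t(F)\xi=\Ito z^t$. It is \emph{adjointable} if there is an integrand $F^\dagger$ such that, for all $t$ and $g\in\Dom s^*$, the operator $F^t(s^*g)$ is adjointable with adjoint $(F^\dagger)^t(g)$.
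\end{defn}

When $\Kil=L^2(\Rplus;\mathsf k)$ with its usual projections $e_t$, an integrand is simply a locally square-integrable adapted $\mathsf k\ot\HH$-valued process.

\begin{thm}\label{L2 theorem}
For an arbitrary filtration the following hold.
\begin{alist}
\item For each integrand $F$, $\Lambda(F)$ is a martingale which determines $F$. Every martingale $X$ has the form $X_0+\Lambda(F)$ if and only if \textup{(C)} holds.
\item The maps $\mathbb E_t$ preserve adjointability and commute with $\dagger$ if and only if \textup{(E)} holds.
\item Under \textup{(E)}, a martingale $X=X_0+\Lambda(F)$ is adjointable if and only if $X_0$ and $F$ are. In that case $X^\dagger=X_0^\dagger+\Lambda(F^\dagger)$.
\end{alist}
\end{thm}

\begin{proof}
(a) Only the necessity of (C) is not contained in Lemma~\ref{Ito}. If (C) fails, choose a unit vector $h$ in the range of a jump of $(e_t)$. For each $r$, either $h\in\Kil_r$ or $h\perp\Kil_r$. So for elementary $f\ot\zeta$,
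\[
 \ip{a^*(f)\zeta}{\upsilon\ot h^{\ot2}}=\sqrt2\,\ip fh\ip{\zeta}{\upsilon\ot h}=0 .
\]
The nonzero martingale $P_t(\upsilon\ot h^{\ot2})$ starts at $0$ and is therefore not an integral.

(b) The assertion about $\mathbb E_t$ means that $P_tS\subset SP_t$, which follows from (E). Conversely, $\upsilon\ot f$ is fixed by $S$ exactly when $f\in H$. So this inclusion forces $e_tH\subset H$.

(c) By Lemma~\ref{Ito}(c), $X$ is adjointable if and only if $X_0$ is and each $z^t$ lies in $\Dom(s\ot S)$. The vectors $(s\ot S)z^t$ then form the integrand of $X^\dagger$. Now $s\ot S$ is the adjoint of the algebraic tensor product of $s^*$ and $S^*$. Hence $z'=(s\ot S)z$ if and only if
\[
 \ip{\eta}{z'(g)}=\ip{z(s^*g)}{S^*\eta}\qquad(g\in\Dom s^*,\ \eta\in\Dom S^*).
\]
This says that $z(s^*g)\in\Dom S$ and $Sz(s^*g)=z'(g)$, as required.
\end{proof}

We now compare this with \cite{LM}. There $\Kil=L^2(\Rplus;\mathsf k^{\oplus2})$ and $H$ is the closure of $i\Sigma\iota(\mathfrak X)$. Here $\mathfrak X$ is a dense real subspace of $L^2(\Rplus;\mathsf k)$, $\iota f=(f,-\bar f)$, and $\Sigma$ is a closed operator with core $\iota\mathfrak X+i\,\iota\mathfrak X$. Assumptions (a)--(c) of \cite{LM}, Section~5, say that $\Sigma\iota$ is symplectic, that $\mathfrak X$ is invariant under truncation in time, and that $\Sigma$ commutes with each $e_t$. When $H$ is standard they imply (C) and (E).

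Assumption (d) says that the part $\Sigma_t$ of $\Sigma$ in $\Kil_t$ is bijective with bounded inverse; it makes $H$ standard (\cite{LM}, Theorem~5.1). Assumption (e) is the domain condition. The integrals of \cite{LM} are the vectors $\Ito(\Sigma\ot I)z_{[0,t]}$, with processes $z$ identified when they agree almost everywhere.

\begin{cor}\label{comparison}
Suppose that Assumptions \textup{(a)--(c)} of \cite{LM} hold and $H$ is standard. Then every martingale has a unique representation in the sense of \cite{LM} if and only if Assumption \textup{(d)} holds. In that case all of Theorem \textup{7.2} of \cite{LM} is valid without Assumption \textup{(e)}.
\end{cor}

\begin{proof}
For $u\in\Kil_t$, a representation of the martingale $\upsilon\ot e_ru=\Ito(e_ru\ot\xi)$ puts $u$ in $\Ran\Sigma_t$. If $\Sigma_tu=0$, then $u\ot\xi$ has zero integral in the sense of \cite{LM}. So existence and uniqueness imply (d), by the closed graph theorem.

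Assume (d) and set $R=\Sigma_t^{-1}$. Applying $R\ot I$ to $z^t$ in Theorem~\ref{L2 theorem}(a) gives existence and uniqueness. Let $\kappa(f,g)=(\bar g,\bar f)$. For $u=\iota f+i\,\iota g$ with $f,g\in\mathfrak X$ supported in $[0,t]$, we have $s\Sigma u=\Sigma\kappa u$ and
\[
 \norm{s\Sigma u}^2-\norm{\Sigma u}^2=4\im\ip fg\le2\norm f^2+2\norm g^2=\norm u^2\le\norm R^2\norm{\Sigma u}^2 .
\]
Thus $s$ is bounded on $\Kil_t$, and $Rs=\kappa R$ there. It follows that, for $y,y'\in\Kil_t\ot\HH$,
\[
 y'=(s\ot S)y\iff (R\ot I)y'=(\kappa\ot S)(R\ot I)y .
\]
Indeed, the left side says that $\ip{g\ot\eta}{y'}=\ip{y}{s^*g\ot S^*\eta}$ for all $g\in\Kil_t$ and $\eta\in\Dom S^*$. The right side says the same for $g$ in the dense subspace $\Ran R^*$.

By Corollary~2.3 and Lemma~6.3 of \cite{LM}, adjointability in their sense of the integrand $(R\ot I)y$ means that the right side holds for some $y'$, on each $[0,t]$. Their adjoint integrand is then $(R\ot I)y'$. So Theorem~\ref{L2 theorem}(c) completes the proof.
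\end{proof}

\begin{rems}
(i) The gauge-invariant state with injective density $T$ has standard $H$ (\cite{LM}, Section~4). If $T=I\ot(e^{\beta h}-1)^{-1}$, with $h\geq I$ unbounded and $\beta>0$, then (d) fails. Theorems~\ref{L2 theorem} and~\ref{main} nevertheless apply.

(ii) Faithfulness is what makes $X\mapsto X\xi$ injective. For the Fock state there are bounded martingales with no integral representation, even when number integrals are allowed (\cite{JM}).
\end{rems}

\section{Column and row integrands}\label{s:integrands}

\emph{From now on \textup{(C)} and \textup{(E)} are assumed}. Let $1<p<\infty$, $q=p/(p-1)$ and $\alpha=\frac12-\frac1p$.

Let $L^p$ be the Haagerup $L^p$-space of $\Mil$, with trace functional $\tr$ on $L^1$, and let $D\in L^1$ be the density of $\varphi$. We use the following standard facts (\cite{HJX}, \cite{Ju1}, \cite{JX1}).
\begin{itemize}
\item The map $a\xi\mapsto aD^{1/2}$ identifies $\HH$ with $L^2$, and $J$ with the adjoint. Multiplication by a positive power of $D$ is injective.
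\item The $E_t$ extend to contractions from $L^p$ onto $L^p(\Mil_t)$, compatible with adjoints and with multiplication by $\Mil_t$ and by powers of $D$.
\item If a bounded net $(a_i)$ tends strongly to $0$, then $a_ix\to0$ in $L^p$ for all $x\in L^p$.
\item Let $\An$ be the $*$-algebra of entire elements for the modular group, and $\An_t=\An\cap\Mil_t=E_t\An$. Then $\An_tD^{1/p}=D^{1/p}\An_t$ is dense in $L^p(\Mil_t)$, for $0\le t\le\infty$.
\end{itemize}
We write $L^p_0$ for the kernel of $E_0$ in $L^p$. For $0\le\beta<\frac12$ we have
\begin{equation}\label{twist}
 D^\beta\eta=(\Delta^\beta\eta)D^\beta\qquad(\eta\in\Dom\Delta^\beta),
\end{equation}
since this holds on the core $\An\xi$.

For a finite sum $z=\sum f_i\ot x_i$, with $f_i\in\Kil$ and $x_i\in L^p$, put
\[
 |z|^2=\sum\nolimits_{i,l}\ip{f_i}{f_l}\,x_i^*x_l,\qquad \norm z_c=\norm{\,|z|\,}_p .
\]
The completion $\Col_p$ is the usual column space $L^p(\Mil;\ell^2_c)$, written without a basis. Its dual is $\Col_q$, under $\ip{g\ot y}{f\ot x}=\ip gf\tr(y^*x)$. An operator $T\in B(\Kil)$ acts on the first factor with norm at most $\norm T$. Bounded strong convergence of such operators passes to $\Col_p$, as one checks on simple tensors.

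Let $\chi_m=1_{[1/m,m]}(\delta)$ and $\DD=\bigcup_m\Ran\chi_m$. This dense subspace is invariant under $e_t$, $j$ and all powers of $\delta$. We identify $z\in\Col_p$ with its slice map $g\mapsto z(g)$, a conjugate-linear map $\DD\to L^p$. Put $\theta_p=j\delta^{\alpha}$ on $\DD$. It is an involution, and $\ip g{\theta_pf}=\ip f{\theta_qg}$. For any conjugate-linear $z\colon\DD\to L^p$ define
\[
 z^\sharp(g)=z(\theta_qg)^*,\qquad\text{so that}\qquad z^{\sharp\sharp}=z\quad\text{and}\quad(f\ot x)^\sharp=\theta_pf\ot x^* .
\]
The \emph{row space} is $\Row_p=\{z:z^\sharp\in\Col_p\}$, with $\norm z_r=\norm{z^\sharp}_c$. Its dual is $\Row_q$, under $\ip wz:=\overline{\ip{w^\sharp}{z^\sharp}}$. Both the column and the row pairing satisfy
\[
 \ip w{f\ot x}=\tr\big(w(f)^*x\big),\qquad \ip{g\ot y}z=\tr\big(y^*z(g)\big)\qquad(f,g\in\DD),
\]
so they agree whenever one argument is a finite sum of such tensors.

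\begin{defn}
A map $z$ is \emph{adapted} if $z(g)\in L^p(\Mil_t)$ for all $t$ and all $g\in\DD\cap\Kil_t$. Let $\Col_p^\ad$ and $\Row_p^\ad$ be the closed subspaces of adapted elements. The Banach space $\Integ_p$ of \emph{$L^p$-integrands} is
\begin{align*}
 &\Col_p^\ad\cap\Row_p^\ad, && \norm z_{\Integ_p}=\max\{\norm z_c,\norm z_r\}, &&\text{if }p\ge2,\\
 &\Col_p^\ad+\Row_p^\ad, && \norm z_{\Integ_p}=\inf\{\norm{z_1}_c+\norm{z_2}_r\}, &&\text{if }p<2,
\end{align*}
the infimum being over $z=z_1+z_2$ with $z_1\in\Col_p^\ad$ and $z_2\in\Row_p^\ad$.
\end{defn}

Thus $\Integ_2=\Pred$. Let $\Test_p$ be the span of the tensors $f\ot aD^{1/p}$ with $f\in\DD$ and $a\in\An$. Let $\El_p$ be the span of those with $e_rf=0$ and $a\in\An_r$ for some $r$. Both spaces are invariant under $\sharp$. For a partition $\pi$ set
\[
 (Q_\pi z)(g)=\sum\nolimits_kE_{t_{k-1}}z(\partial_kg).
\]
This is an idempotent which commutes with $\sharp$, maps $\Test_p$ into $\El_p$, and is symmetric for the pairing. Each $z\in\El_p$ is fixed by $Q_\pi$ for all sufficiently fine $\pi$.

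\begin{lemma}\label{density}
The following hold.
\begin{alist}
\item $\Test_p$ is dense in $\Col_p$, in $\Row_p$ and in $\Col_p\cap\Row_p$.
\item The $Q_\pi$ are uniformly bounded on these spaces, and $\El_p$ is dense in $\Col_p^\ad$, in $\Row_p^\ad$ and in $\Integ_p$.
\item If $p>2$ and $w\in\Col_p$, then $\lim_\pi\sum_k\norm{\partial_kw}_c^p=0$.
\end{alist}
\end{lemma}

\begin{proof}
(a) Only the intersection needs an argument. If $T=\chi_mT\chi_m$, then $(Tz)^\sharp=(\theta_pT\theta_p)z^\sharp$. Taking $T=\chi_m$ shows that $\chi_mz\to z$ in both norms. Next let $T_n$ be finite rank projections increasing to $\chi_m$. The operators $\theta_pT_n\theta_p$ are uniformly bounded and converge strongly to $\chi_m$, so $T_nz\to\chi_mz$ in both norms. Finally, $T_nz$ is a finite sum of tensors $f\ot x$ with $f\in\DD$, and each $x$ can be approximated from $\An D^{1/p}$.

(b) Define $Q_\pi^+$ like $Q_\pi$, with $E_{t_k}$ in place of $E_{t_{k-1}}$. Choose an orthonormal basis of $\Kil$ subordinate to the $\partial_k$. Stein's inequality (Theorem~\ref{discrete}(a)) then bounds $Q_\pi$ and $Q_\pi^+$ on $\Col_p$ uniformly in $\pi$, and hence also on $\Row_p$.

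For $z=f\ot aD^{1/p}$ we have $\norm{(Q^+_\pi-Q_\pi)z}_c=\norm{G_\pi^{1/2}D^{1/p}}_p$, where
\[
 G_\pi=\sum\nolimits_k\norm{\partial_kf}^2\,b_k^*b_k,\qquad b_k=E_{t_k}a-E_{t_{k-1}}a .
\]
Here $\norm{G_\pi}\le4\norm f^2\norm a^2$ and $\varphi(G_\pi)\le\max_k\norm{\partial_kf}^2\varphi(a^*a)\to0$. So $G_\pi^{1/2}\to0$ strongly. Therefore $Q_\pi^+-Q_\pi\to0$ strongly on $\Col_p$, and by symmetry on $\Row_p$.

An adapted $z$ satisfies $Q_\pi^+z=z$. Thus $Q_\pi z\to z$ in each of the two norms that is finite for $z$. Now use (a) and the inclusion $Q_\pi\Test_p\subset\El_p$.

(c) We have $\sum_k|\partial_kw|^2=|w|^2$. Also $\sum\norm{b_k}_{p/2}^{p/2}\le\norm{\sum b_k}_{p/2}^{p/2}$ for positive $b_k$ (\cite{FK}, Section~5). So $w\mapsto(\partial_kw)_k$ is a contraction into $\ell^p(\Col_p)$. It is therefore enough to treat simple tensors, for which the claim follows from \eqref{mesh}.
\end{proof}

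\section{Elementary quasifree integrals}\label{s:elementary}

Let $p\ge2$ and let $\Cil\subset\Mil$ be a commutative von Neumann subalgebra. The map $b\mapsto bD^{1/p}$ extends to a bounded map
\begin{equation}\label{commutative}
 L^p(\Cil,\varphi)\to L^p .
\end{equation}
This is clear for $p=2$ and $p=\infty$, and follows in between from Kosaki's interpolation theorem (\cite{Kos}).

Put $B_2(f)=\upsilon\ot f$. For $f\in H$ the field $B(f)$ is Gaussian with variance $\norm f^2$, so \eqref{commutative} yields an element $B_p(f)\in L^p$ with $B_p(f)D^\alpha=B_2(f)$. This identity determines $B_p(f)$. Hence $B_p$ extends complex-linearly to $H+iH\supset\DD$, with
\begin{equation}\label{field}
 \norm{B_p(f)}_p\le C_p(\norm f+\norm{sf})\qquad(p\ge2).
\end{equation}
For $p<2$ put $B_p(f)=B_2(f)D^{-\alpha}$.

For $z=\sum f_i\ot a_iD^{1/p}$, written with tensors of the kind that span $\El_p$, define
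\[
 \Ito_pz=\sum a_iB_p(f_i),\qquad z^\circ=\sum f_i\ot a_i\xi\in\El_2 .
\]
If $a\in\Mil_r$ and $e_rf=0$, then $a(\upsilon\ot f)=a^*(f)a\xi$. Consequently
\begin{equation}\label{link}
 (\Ito_pz)D^\alpha=\Ito z^\circ\quad(p\ge2),\qquad \Ito_pz=(\Ito z^\circ)D^{-\alpha}\quad(p\le2).
\end{equation}
In particular $\Ito_p\colon\El_p\to L^p_0$ is well defined.

If $p<2$ and $d=d^\circ D^{-\alpha}$ with $d^\circ\in L^2$, then $E_t(d^*d)$ stands, as usual, for $D^{-\alpha}E_t(d^{\circ*}d^\circ)D^{-\alpha}$.

\begin{lemma}\label{elementary}
Let $z\in\El_p$ and $w\in\El_q$.
\begin{alist}
\item $E_t\Ito_pz=\Ito_p(e_tz)$, \ $\tr\big((\Ito_qw)^*\Ito_pz\big)=\ip wz$ \ and \ $(\Ito_pz)^*=\Ito_p(z^\sharp)$.
\item If $Q_\pi z=z$ and $d_k=\Ito_p(\partial_kz)$, then
\[
 E_{t_{k-1}}(d_k^*d_k)=|\partial_kz|^2,\qquad E_{t_{k-1}}(d_kd_k^*)=|\partial_kz^\sharp|^2 .
\]
\item $\Ito_p(\El_p)$ is dense in $L^p_0$.
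\end{alist}
\end{lemma}

\begin{proof}
(a) The first two identities follow from \eqref{link} and Lemma~\ref{Ito}(a). For $a\in\An$, we have $(aD^{1/p})^*=a'D^{1/p}$ with $a'\xi=\Delta^{1/p}Sa\xi=J\Delta^\alpha a\xi$. So $(z^\sharp)^\circ=(j\delta^\alpha\ot J\Delta^\alpha)z^\circ$. With $\eta=\Ito z^\circ$, Lemma~\ref{Ito}(c) gives $\Ito (z^\sharp)^\circ=J\Delta^\alpha\eta$.

Let $x=\Ito_pz$. If $p\ge2$, then $\eta=xD^\alpha$, and \eqref{twist} gives $D^\alpha x=\Delta^\alpha\eta$. Hence $x^*D^\alpha=J\Delta^\alpha\eta$. If $p<2$, then $x^*=D^{-\alpha}J\eta=(J\Delta^\alpha\eta)D^{-\alpha}$, again by \eqref{twist}. In both cases \eqref{link} gives $x^*=\Ito_p(z^\sharp)$.

(b) By (a) and \eqref{link}, it suffices to prove the first identity for $p=2$. Put $r=t_{k-1}$ and write $\partial_kz=\sum f_i\ot x_i$, with $f_i\perp\Kil_r$ and $x_i\in\HH_r$. Then $d_k=\sum x_i\ot f_i$ in $\HH_r\ot\Gamma(\Kil_r^\perp)$. Right multiplication by $b\in\Mil_r$ is $Jb^*J$. Since $J$ factorises, this acts on the first factor only. Hence
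\[
 \tr(d_k^*d_kb)=\ip{d_k}{d_kb}=\sum\nolimits_{i,l}\ip{f_i}{f_l}\tr(x_i^*x_lb)=\tr(|\partial_kz|^2b)
\]
for all $b\in\Mil_r$, which is the claim.

(c) The case $p<2$ follows from the case $p=2$, so let $p\ge2$. Take $f\in H\cap\DD$. The fields $\beta_t=B(e_tf)$ commute, because $\ip{e_rf}{e_tf}$ is real. In the algebra $\Cil$ that they generate, they form a Brownian motion with continuous bounded clock $v(t)=\norm{e_tf}^2$. Put $U_t=\exp(i\beta_t+v(t)/2)$. By classical It\^o calculus,
\[
 U_\infty-1=\lim_\pi\, i\sum\nolimits_kU_{t_{k-1}}(\beta_{t_k}-\beta_{t_{k-1}})\quad\text{in }L^p(\Cil,\varphi).
\]
Applying \eqref{commutative} and multiplying by $a\in\Al$, we obtain
\[
 (\mathrm{id}-E_0)(aU_\infty D^{1/p})=\lim_\pi\, i\sum\nolimits_kaU_{t_{k-1}}B_p(\partial_kf).
\]
Each $aU_t$ is a bounded strong limit of elements of $\An_t$. So the left side lies in the closure of $\Ito_p(\El_p)$.

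The subspace $H\cap\DD$ is dense in $H$, because $\chi_m$ commutes with $s$. The operators $aW(f)$ therefore span a strongly dense $*$-subalgebra of $\Mil$. By Kaplansky's theorem the elements $aW(f)D^{1/p}$ are total in $L^p$, and (c) follows.
\end{proof}

\section{Representation of $L^p$-martingales}\label{s:main}

An \emph{$L^p$-martingale} is a family $(x_t)_{t\ge0}$ in $L^p$ with $E_rx_t=x_r$ for $r\le t$.

\begin{thm}\label{main}
Let $H$ be any standard subspace of $\Kil$, with a filtration satisfying \textup{(C)} and \textup{(E)}, and let $1<p<\infty$.
\begin{alist}
\item $\Ito_p$ extends to an isomorphism of $\Integ_p$ onto $L^p_0$, and
\begin{equation}\label{estimate}
 \frac{p-1}{Cp^2}\,\norm z_{\Integ_p}\le\norm{\Ito_pz}_p\le C\sqrt p\,\norm z_{\Integ_p}\qquad(z\in\Integ_p),
\end{equation}
where $C$ is an absolute constant.
\item For every $L^p$-martingale $x$ there is a unique family $(z^t)_{t\geq0}$ in $\Integ_p$ such that
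\[
 x_t=x_0+\Ito_pz^t\qquad(t\ge0).
\]
It satisfies $e_rz^t=z^r$ for $r\le t$, and $x_t^*=x_0^*+\Ito_p\big((z^t)^\sharp\big)$.
\end{alist}
\end{thm}

\begin{proof}
Part (b) follows from (a), because the identities of Lemma~\ref{elementary}(a) extend by continuity. For $p=2$, part (a) is Lemma~\ref{Ito}. In the other cases we apply Theorem~\ref{discrete} to the chain $\Mil_{t_0}\subset\dots\subset\Mil_{t_n}$ of a partition $\pi$, and use the notations $\br y$ and $\nu_p(y)$ of the appendix.

\emph{The case $p>2$}.
Let $z=\sum f_i\ot a_iD^{1/p}\in\El_p$ and $y=\Ito_pz$. For all sufficiently fine $\pi$, Lemma~\ref{elementary} gives $\br y=|z|^2$ and $\br{y^*}=|z^\sharp|^2$. By \eqref{field}, the differences of $y$ satisfy
\[
 \norm{d_k}_p\le C_p\sum\nolimits_i\norm{a_i}\big(\norm{\partial_kf_i}+\norm{\partial_ksf_i}\big).
\]
Since $p>2$, \eqref{mesh} shows that $\nu_p(y)\to0$. Parts (b) and (c) of Theorem~\ref{discrete} now yield \eqref{estimate} on $\El_p$. By Lemma~\ref{density}(b), it extends to $\Integ_p$. The range of the extension is closed, and it is dense by Lemma~\ref{elementary}(c).

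\emph{The case $p<2$, upper estimate}.
For $z\in\El_p$, Lemma~\ref{elementary}(b) and Theorem~\ref{discrete}(b) give $\norm{\Ito_pz}_p\le C\norm z_c$. Taking adjoints gives $\norm{\Ito_pz}_p\le C\norm z_r$. So $\Ito_p$ extends both to $\Col_p^\ad$ and to $\Row_p^\ad$. Each extension satisfies
\[
 \tr\big((\Ito_qw)^*\Ito_pz\big)=\ip wz\qquad(w\in\El_q).
\]
As $\Ito_q(\El_q)$ is dense in $L^q_0$, it separates the points of $L^p_0$. The two extensions therefore agree on the intersection, and combine to a map $\Integ_p\to L^p_0$ of norm at most $C$.

\emph{The case $p<2$, lower estimate}.
Let $z\in\El_p$, and choose a functional $\ell$ of norm one on $\Integ_p$ with $\ell(z)=\norm z_{\Integ_p}$. Restrict $\ell$ to $\Col_p^\ad$ and to $\Row_p^\ad$, and apply the Hahn--Banach theorem. This gives $w_1\in\Col_q$ and $w_2\in\Row_q$, each of norm at most one, with $\ell=\ip{w_1}\cdot=\ip{w_2}\cdot$ on $\El_p$.

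Fix $\pi$. Since $Q_\pi\Test_p\subset\El_p$, we have $Q_\pi w_1=Q_\pi w_2$. Call this element $v$; it lies in $\Integ_q$. By Lemma~\ref{density}, $v$ is a limit in $\Integ_q$ of elements of $Q_\pi\Test_q$. So Lemma~\ref{elementary}(b) holds for $y=\Ito_qv$ and its differences $d_k=\Ito_q(\partial_kv)$.

Now $\partial_kv$ and $\partial_kv^\sharp$ are obtained by applying $E_{t_{k-1}}$ to the slices of $\partial_kw_1$ and $\partial_kw_2^\sharp$ respectively. The Kadison--Schwarz inequality therefore gives
\[
 E_{t_{k-1}}(d_k^*d_k+d_kd_k^*)\le E_{t_{k-1}}u_k,\qquad\text{where } u_k=|\partial_kw_1|^2+|\partial_kw_2^\sharp|^2 ,
\]
and $\norm{\sum u_k}_{q/2}\le2$. By the case already proved,
\[
 \norm{d_k}_q\le C_q\big(\norm{\partial_kw_1}_c+\norm{\partial_kw_2^\sharp}_c\big).
\]
Hence $\nu_q(y)\to0$ as $\pi$ is refined, by Lemma~\ref{density}(c). Theorem~\ref{discrete}(d) thus gives $\limsup_\pi\norm y_q\le Cq$. Once $Q_\pi z=z$,
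\[
 \norm z_{\Integ_p}=\ip{w_1}{Q_\pi z}=\ip vz=\tr(y^*\Ito_pz)\le\norm y_q\norm{\Ito_pz}_p .
\]
This proves the lower estimate on $\El_p$, and so on $\Integ_p$. Surjectivity follows as before.
\end{proof}

\begin{rem}
By \eqref{link}, for $p\geq 2$ the $L^p$-integrand of $x$, multiplied on the right by $D^\alpha$, is the square-integrable integrand of $xD^\alpha$. So the theorem determines, in terms of the integrand alone, which of the martingales of \cite{LM} come from $L^p$.
\end{rem}

\begin{example}[Thermal noise]
Take $\mathsf k=\mathbb C$ and the gauge-invariant state with constant density $T>0$. Then $\delta$ equals $T/(1+T)$ on the creation component and $(1+T)/T$ on the annihilation component. Suppose that $z$ has $L^p$-valued step processes $L$ and $M$ as coefficients of $dA^*$ and $dA$. Then
\begin{align*}
 \norm z_c^2&=\Big\lVert\int\big((1+T)L_t^*L_t+TM_t^*M_t\big)\,dt\Big\rVert_{p/2},\\
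 \norm z_r^2&=\Big\lVert\int\big(T^{1-2/p}(1+T)^{2/p}L_tL_t^*+(1+T)^{1-2/p}T^{2/p}M_tM_t^*\big)\,dt\Big\rVert_{p/2}.
\end{align*}
The constants in \eqref{estimate} do not depend on $T$.
\end{example}

We finish by showing that the dependence on $p$ cannot be improved.

\begin{propn}\label{optimal}
Up to absolute factors, both constants in \eqref{estimate} are best possible for the class of filtrations in Theorem~\textup{\ref{main}}. The lower estimate has no analogue for $p=1$, and the upper estimate has none for $p=\infty$.
\end{propn}

\begin{proof}
Let $H$ consist of the real functions in $L^2(\Rplus)$, and let $\Al$ be a matrix algebra with its normalised trace. Then $\Ito_p$ is the classical It\^o integral of matrix-valued processes against a Brownian motion $\beta$, and $|z|^2=\int z_t^*z_t\,dt$.

The integrand $1_{[0,1]}$ has norm one, while $\norm{\beta_1}_p\ge\sqrt p/C$ and $\beta_1$ is unbounded. This settles the upper estimate.

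For $p<2$, let $\tau$ be the exit time of $1+\beta$ from $(0,m)$ and let $z=1_{[0,\tau]}$. Then $\norm{\beta_\tau}_p\le1+m^{1-1/p}$. The process $1+\beta$ reaches a level $u\in[1,m]$ before $0$ with probability $1/u$. So, by Davis' inequality,
\[
 C\norm z_{\Integ_p}\ge C\,\mathbb E\,\tau^{1/2}\ge\mathbb E\sup_{t\le\tau}|\beta_t|\ge\log m .
\]
Take $m=e^{1/(p-1)}$ when $p>1$, and let $m\to\infty$ when $p=1$.

For large $p$ we use triangular truncation, following the idea of \cite{JX2}. Write $\epsilon_k=\operatorname{sign}(\beta_k-\beta_{k-1})=\int_{k-1}^kh_k\,d\beta$. Then $V_k=\int_{k-1}^k h_k^2\,dt$ has mean one. Let $U=\operatorname{diag}(\epsilon_k)$, and let $a$ be a matrix with zero diagonal and lower triangular part $L$. With matrix units $m_{kl}$, the element $x=UaU$ has integrand $h_k(r_k+c_k)$ on $[k-1,k]$, where
\[
 r_k=\sum\nolimits_{l<k}a_{kl}\epsilon_lm_{kl}=m_{kk}LU,\qquad c_k=\sum\nolimits_{l<k}\epsilon_la_{lk}m_{lk}.
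\]
Since $r_k^*c_k=0$, we have $U|z|^2U\ge\sum_kV_kL^*m_{kk}L$. Taking expectations gives $\norm z_c\ge\norm L_p$, whereas $\norm x_p=\norm a_p$. The supremum of $\norm L_p/\norm a_p$ over such matrices of all sizes is at least $p/C$ (\cite{GK}).
\end{proof}

\section*{Appendix: Martingale inequalities in discrete time}
\renewcommand{\thepropn}{A.\arabic{propn}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{propn}{0}\setcounter{equation}{0}

Here $\Mil$ is any von Neumann algebra with a faithful normal state. We are given subalgebras $\Mil_0\subset\dots\subset\Mil_n=\Mil$ with state-preserving conditional expectations $E_k$. For $y\in L^p$ with $E_0y=0$, put
\[
 d_k=E_ky-E_{k-1}y,\qquad \br y=\sum\nolimits_kE_{k-1}(d_k^*d_k),\qquad \nu_p(y)=\Big(\sum\nolimits_k\norm{d_k}_p^p\Big)^{1/p},
\]
and $\norm y_{h^c_p}=\norm{\br y^{1/2}}_p$. For $p<2$ the last is defined on $L^2D^{1/p-1/2}$, as in Section~\ref{s:elementary}, and then by completion.

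For $p\geq2$, let $\norm y_{h_p}$ be the maximum of $\nu_p(y)$, $\norm y_{h_p^c}$ and $\norm{y^*}_{h_p^c}$. For $p<2$, let it be the infimum of $\nu_p(a)+\norm b_{h^c_p}+\norm{c^*}_{h_p^c}$ over decompositions $y=a+b+c$. When the state is a trace, the Burkholder inequalities of \cite{JX1}, with the constants of \cite{Ra1}, Theorem~4.1, read
\begin{equation}\label{Burkholder}
 \frac{p-1}{Cp^2}\norm y_{h_p}\le\norm y_p\le Cp\,\norm y_{h_p}\qquad(1<p<\infty).
\end{equation}

\begin{thm}\label{discrete}
The following hold.
\begin{alist}
\item For $1<p<\infty$, any finite family $(x_i)$ in $L^p$ and any indices $k_i$,
\[
 \Big\lVert\Big(\sum|E_{k_i}x_i|^2\Big)^{1/2}\Big\rVert_p\le C_p\Big\lVert\Big(\sum|x_i|^2\Big)^{1/2}\Big\rVert_p .
\]
\item $\norm y_p\le C\norm y_{h_p^c}$ for $1<p\le2$, and $\norm y_{h_p^c}\le Cp\norm y_p$ for $2\le p<\infty$.
\item For $2\le p<\infty$,
\[
 \norm y_p\le C\sqrt p\,\big(\norm y_{h_p^c}+\norm{y^*}_{h_p^c}\big)+Cp\,\nu_p(y).
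\]
\item If $2<p<\infty$ and $u_k\in L^{p/2}$ are positive with $E_{k-1}(d_k^*d_k+d_kd_k^*)\le E_{k-1}u_k$, then
\[
 \norm y_p\le Cp\,\Big(\big\lVert\textstyle\sum u_k\big\rVert_{p/2}^{1/2}+\nu_p(y)\Big).
\]
\end{alist}
\end{thm}

Part (a) is the noncommutative Stein inequality (\cite{PX}, \cite{JX1}). Parts (b) and (d) come from \eqref{Burkholder}, the latter by a standard duality argument. The proof of (c) follows the scheme of \cite{JOWZ}: an exponential bound retaining an $L^2$-factor, dyadic stopping, and recombination in $L^{2p}$. The change is that jumps are truncated at $\lambda/\sqrt p$ while the square function is stopped at $\lambda$. The exponential bound uses devices from \cite{Oli} and \cite{Min}. The stopping uses Cuculescu's projections (\cite{Cuc}) as in \cite{Ra2} and \cite{JOWZ}.

\begin{proof}[Proof of \textup{(b)--(d)}]
We first reduce to a trace, by the method of \cite{HJX}, Section~6. Let $\Ril_k$ be the crossed product of $\Mil_k$ by the modular action of the dyadic rationals, with the dual state. The $E_k$ extend to expectations of $\Ril_n$ onto $\Ril_k$. Haagerup's reduction theorem provides finite subalgebras of $\Ril_n$ with state-preserving expectations $\Phi_m$. These commute with the $E_k$ and converge strongly to the identity on each $L^p(\Ril_n)$, $1\leq p<\infty$. On each of these subalgebras the state has a bounded invertible density, lying in $\Ril_0$, with respect to a trace preserved by the $E_k$.

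Apply the tracial inequalities to $\Phi_my$ and let $m\to\infty$. For $p<2$, write $y=y^\circ D^{1/p-1/2}$ and use the convergence of $\Phi_my^\circ$ in $L^2$. The hypothesis of (d) passes to $\Phi_mu_k$ by the Kadison--Schwarz inequality. So we may assume that the state is a trace $\tau$, and then (b) is part of \eqref{Burkholder}.

(d) Let $r=p/(p-1)$ and $U=\sum u_k$. Let $b$ be a bounded martingale with differences $b_k$, and set $s_k^2=\epsilon+\sum_{i\le k}E_{i-1}(b_i^*b_i)\in\Mil_{k-1}$, where $\epsilon>0$. Writing $\tau(b_k^*d_k)=\tau\big((b_ks_k^{r/2-1})^*d_ks_k^{1-r/2}\big)$ and using the Cauchy--Schwarz inequality,
\[
 |\tau(b^*y)|^2\le\sum\nolimits_k\tau\big(s_k^{r-2}(s_k^2-s_{k-1}^2)\big)\,\sum\nolimits_k\tau(s_k^{2-r}u_k).
\]
The first sum is at most $\frac2r\norm{s_n}_r^r$, by concavity of $x\mapsto\tau(x^{r/2})$. Since $s_k^{2-r}\le s_n^{2-r}$, the second is at most $\norm{s_n}_r^{2-r}\norm U_{p/2}$. Letting $\epsilon\to0$ gives
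\[
 |\tau(b^*y)|\le\sqrt2\,\norm b_{h_r^c}\norm U_{p/2}^{1/2}.
\]
The same holds for rows, and $|\tau(a^*y)|\le\nu_r(a)\nu_p(y)$. By \eqref{Burkholder}, $\norm x_{h_r}\le Cp\norm x_r$ whenever $E_0x=0$. So (d) follows by duality.

(c) For $p\le4$ use \eqref{Burkholder}, so let $p\ge4$. By taking real and imaginary parts and approximating, we may assume that $y$ is bounded and selfadjoint. Write $N(x>t)=\tau(1_{(t,\infty)}(x))$; this is monotone in selfadjoint $x$.

\emph{Step 1}. Let $r\geq4$. Let $u$ be a selfadjoint martingale starting at $0$, with $\br u\le\lambda^2$ and differences $g_k$ satisfying $\norm{g_k}\le\lambda/\sqrt r$. We claim that
\begin{equation}\label{subgaussian}
 \norm u_r^r\le(C\sqrt r)^r\lambda^{r-2}\norm u_2^2 .
\end{equation}
We may take $\lambda=1$. Put $\theta=\sqrt r/5$, $v_k=E_{k-1}g_k^2$ and $x_k=\theta g_k-3\theta^2v_k$. Then $\norm{x_k}\le1$ and $\theta^2v_k\le1/25$. Using $e^x\le1+x+x^2$ on $[-1,1]$,
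\[
 E_{k-1}e^{x_k}\le1-3\theta^2v_k+2\theta^2v_k+18\theta^4v_k^2\le1 .
\]
Let $Y=\sum x_k=\theta u-3\theta^2\br u$. The Golden--Thompson inequality $\tau(e^{a+b})\le\tau(e^ae^b)$ (\cite{Rus}) and induction give $\tau(e^Y)\le1$. Hence
\[
 \tau(e^Y-1-Y)\le3\theta^2\norm u_2^2 .
\]
For $t\ge t_0:=5\sqrt r$ we have $\theta t-3\theta^2\ge\theta t/2\ge2$. The function $e^x-1-x$ is nonnegative, and is at least $e^x/2$ for $x\ge2$. Therefore
\[
 N(u>t)\le N(Y>\theta t/2)\le6\theta^2e^{-\theta t/2}\norm u_2^2\qquad(t\ge t_0).
\]
The same holds for $-u$. For $t\le t_0$ use Chebyshev's inequality. Integrating against $rt^{r-1}\,dt$ gives
\[
 \norm u_r^r\le\big(2t_0^{r-2}+12\theta^2\,\Gamma(r+1)(2/\theta)^r\big)\norm u_2^2 ,
\]
and \eqref{subgaussian} follows.

\emph{Step 2}. Fix $\lambda>0$. Let $h_k=d_k1_{[0,\lambda/\sqrt p]}(|d_k|)$, and put
\[
 c_k=h_k-E_{k-1}h_k,\qquad v_k=E_{k-1}c_k^2,\qquad V_k=v_1+\dots+v_k .
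\]
Then $v_k\le\lambda^2/p$ and $V_n\le\br y$. Define projections by
\[
 q_0=1,\qquad q_k=q_{k-1}1_{[0,\lambda^2]}(q_{k-1}V_kq_{k-1}),\qquad f_k=q_{k-1}-q_k .
\]
They satisfy $q_{k-1}V_kq_{k-1}=q_kV_kq_k+f_kV_kf_k$, together with
\[
 q_kV_kq_k\le\lambda^2q_k,\qquad \lambda^2f_k\le f_kV_kf_k\le2\lambda^2f_k .
\]
The martingale $y^\lambda=\sum q_{k-1}c_kq_{k-1}$ has differences of norm at most $2\lambda/\sqrt p$. By telescoping,
\[
 \br{y^\lambda}\le\sum\nolimits_kq_{k-1}v_kq_{k-1}=q_nV_nq_n+\sum\nolimits_kf_kV_kf_k\le2\lambda^2 .
\]
Also $\lambda^2\tau(1-q_n)\le\sum\tau(f_kV_k)\le\tau((1-q_n)V_n)$. Hence
\[
 \tau((1-q_n)V_n)\le2\tau\big((1-q_n)(V_n-\lambda^2/2)\big)\le2\tau\big((\br y-\lambda^2/2)_+\big).
\]
Moreover,
\[
 \sum\nolimits_k\norm{c_k-q_{k-1}c_kq_{k-1}}_2^2\le2\sum\nolimits_k\tau((1-q_{k-1})v_k)\le2\tau((1-q_n)V_n),
\]
and $\norm{d_k-c_k}_2\le\norm{d_k-h_k}_2$. It follows that $\norm{y-y^\lambda}_2^2\le8\rho(\lambda)$, where $\rho$ is the decreasing function
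\[
 \rho(\lambda)=\sum\nolimits_k\tau\big(d_k^21_{(\lambda/\sqrt p,\infty)}(|d_k|)\big)+\tau\big((\br y-\lambda^2/2)_+\big).
\]
Put $\gamma_i=2^{i(p-2)}\rho(2^i)$ for $i\in\mathbb Z$. Since $\sum_{2^i<L}2^{i(p-2)}\le2L^{p-2}$,
\begin{equation}\label{sum}
 \sum\nolimits_i\gamma_i\le2p^{(p-2)/2}\nu_p(y)^p+2^{p/2}\norm y_{h_p^c}^p .
\end{equation}

\emph{Step 3}. Let $r=2p$ and $w_i=y^{2^{i+1}}-y^{2^i}$. Then $w_i$ satisfies the hypotheses of Step~1 with $\lambda=9\cdot2^i$, and $\norm{w_i}_2^2\le32\rho(2^i)$. So \eqref{subgaussian} gives
\[
 \norm{w_i}_r\le C\sqrt p\,2^{i/2}\gamma_i^{1/r}.
\]
As $\norm{y^\lambda}\to0$ when $\lambda\to0$, we have $y^{2^l}=\sum_{i<l}w_i$. The triangle inequality and Jensen's inequality give, for some $K=C\sqrt p\geq1$,
\[
 \norm{y^{2^l}}_r^r\le K^r2^{lp}\sum\nolimits_{i<l}2^{(i-l)/2}\gamma_i .
\]
Apply Chebyshev's inequality in $L^2$ to $y-y^{2^l}$, and in $L^r$ to $y^{2^l}$. This yields
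\[
 N(|y|>2K2^l)\le2^{-lp}\Big(8\gamma_l+\sum\nolimits_{i<l}2^{(i-l)/2}\gamma_i\Big).
\]
Therefore
\[
 \norm y_p^p\le\sum\nolimits_l(4K2^l)^pN(|y|>2K2^l)\le11(4K)^p\sum\nolimits_i\gamma_i ,
\]
and \eqref{sum} completes the proof.
\end{proof}

\begin{thebibliography}{DFGG}

\bibitem[Ara]{Ara} H. Araki, A lattice of von Neumann algebras associated with the quantum theory of a free Bose field, \emph{J. Math. Phys.} \textbf{4} (1963).

\bibitem[BSW]{BSW} C. Barnett, R.F. Streater and I.F. Wilde, The It\^o--Clifford integral, \emph{J. Funct. Anal.} \textbf{48} (1982).

\bibitem[BGLZ]{BGLZ} A.C.R. Belton, M. Gnacik, J.M. Lindsay and P. Zhong, Quasifree stochastic cocycles and quantum random walks, arXiv:1704.00682.

\bibitem[Cuc]{Cuc} I. Cuculescu, Martingales on von Neumann algebras, \emph{J. Multivariate Anal.} \textbf{1} (1971).

\bibitem[DFGG]{DFGG} F.C. De Vecchi, L. Fresta, M. Gordina and M. Gubinelli, Non-commutative $L^p$ spaces and Grassmann stochastic analysis, arXiv:2305.08497.

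\bibitem[EO]{EO} J.-P. Eckmann and K. Osterwalder, An application of Tomita's theory of modular Hilbert algebras: duality for free Bose fields, \emph{J. Funct. Anal.} \textbf{13} (1973).

\bibitem[FK]{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} \textbf{123} (1986).

\bibitem[GK]{GK} I.C. Gohberg and M.G. Krein, \emph{Theory and Applications of Volterra Operators in Hilbert Space}, Amer. Math. Soc., 1970.

\bibitem[HJX]{HJX} U. Haagerup, M. Junge and Q. Xu, A reduction method for noncommutative $L_p$-spaces and applications, \emph{Trans. Amer. Math. Soc.} \textbf{362} (2010).

\bibitem[HL]{HL} R.L. Hudson and J.M. Lindsay, A non-commutative martingale representation theorem for non-Fock quantum Brownian motion, \emph{J. Funct. Anal.} \textbf{61} (1985).

\bibitem[JKN]{JKN} D.A. Jekel, T.A. Kemp and E.A. Nikitopoulos, A martingale approach to noncommutative stochastic calculus, arXiv:2308.09856.

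\bibitem[JOWZ]{JOWZ} Y. Jiao, A. Os\c{e}kowski, L. Wu and Y. Zuo, Best constants in noncommutative Burkholder inequalities, arXiv:2609.30600.

\bibitem[JM]{JM} J.-L. Journ\'e and P.-A. Meyer, Une martingale d'op\'erateurs born\'es, non repr\'esentable en int\'egrale stochastique, \emph{S\'eminaire de Probabilit\'es XX}, Springer, 1986.

\bibitem[Ju1]{Ju1} M. Junge, Doob's inequality for non-commutative martingales, \emph{J. Reine Angew. Math.} \textbf{549} (2002).

\bibitem[Ju2]{Ju2} M. Junge, Operator spaces and Araki--Woods factors: a quantum probabilistic approach, \emph{Int. Math. Res. Pap.} (2006).

\bibitem[JP]{JP} M. Junge and M. Perrin, Theory of $H_p$-spaces for continuous filtrations in von Neumann algebras, \emph{Ast\'erisque} \textbf{362} (2014).

\bibitem[JX1]{JX1} M. Junge and Q. Xu, Noncommutative Burkholder/Rosenthal inequalities, \emph{Ann. Probab.} \textbf{31} (2003).

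\bibitem[JX2]{JX2} M. Junge and Q. Xu, On the best constants in some non-commutative martingale inequalities, \emph{Bull. London Math. Soc.} \textbf{37} (2005).

\bibitem[JZ]{JZ} M. Junge and Q. Zeng, Noncommutative Bennett and Rosenthal inequalities, \emph{Ann. Probab.} \textbf{41} (2013).

\bibitem[Kos]{Kos} H. Kosaki, Applications of the complex interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces, \emph{J. Funct. Anal.} \textbf{56} (1984).

\bibitem[LM]{LM} J.M. Lindsay and O.T. Margetts, Quasifree martingales, arXiv:1203.6693.

\bibitem[Min]{Min} S. Minsker, On some extensions of Bernstein's inequality for self-adjoint operators, \emph{Statist. Probab. Lett.} \textbf{127} (2017).

\bibitem[Oli]{Oli} R.I. Oliveira, Concentration of the adjacency matrix and of the Laplacian in random graphs with independent edges, arXiv:0911.0600.

\bibitem[PX]{PX} G. Pisier and Q. Xu, Non-commutative martingale inequalities, \emph{Comm. Math. Phys.} \textbf{189} (1997).

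\bibitem[Ra1]{Ra1} N. Randrianantoanina, Conditioned square functions for noncommutative martingales, \emph{Ann. Probab.} \textbf{35} (2007).

\bibitem[Ra2]{Ra2} N. Randrianantoanina, P. Jones' interpolation theorem for noncommutative martingale Hardy spaces, \emph{Trans. Amer. Math. Soc.} \textbf{376} (2023).

\bibitem[Rus]{Rus} M.B. Ruskai, Inequalities for traces on von Neumann algebras, \emph{Comm. Math. Phys.} \textbf{26} (1972).

\bibitem[Tak]{Tak} M. Takesaki, Conditional expectations in von Neumann algebras, \emph{J. Funct. Anal.} \textbf{9} (1972).

\bibitem[UZ]{UZ} A.S. \"Ust\"unel and M. Zakai, The construction of filtrations on abstract Wiener space, \emph{J. Funct. Anal.} \textbf{143} (1997).

\end{thebibliography}

\end{document}
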